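\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lex}{\times_{\rm lex}}

\title[Amalgamation and hopficity]
{Amalgamation and hopficity in varieties of $\ell$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class of algebras has the {\it amalgamation property} if any two
members extending a third one have a common extension in the class.
We prove that the abelian lattice-ordered groups form the only
nontrivial variety of lattice-ordered groups with this property.
This solves a problem of Powell and Tsinakis. The decisive obstruction
is an endomorphism, built from unimodular matrices, which violates a
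weak form of hopficity. Through the $\Gamma$ functor we then determine
the varieties of symmetric pseudo MV-algebras with the amalgamation
property. We also draw consequences for residuated lattices and for
deductive interpolation.
\end{abstract}

\maketitle

\section{Introduction}

The study of amalgamation for lattice-ordered groups ($\ell$-groups)
goes back to Pierce \cite{pie}, who showed that the property holds for
abelian $\ell$-groups and fails for arbitrary ones. The subject has
since gained importance from its connection with interpolation in
substructural and many-valued logics, \cite{mmt}. Powell and Tsinakis
asked whether {\it any} non-abelian variety of $\ell$-groups has the
amalgamation property. Their question is Problem 1.27 in the collection
\cite{bgkm}.

Several families of varieties have been excluded. Pierce's example
disposes of those containing all metabelian $\ell$-groups. Glass,
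Saracino and Wood \cite{gsw} proved that totally ordered groups cannot
always be amalgamated. Powell and Tsinakis \cite{pt1,pt2} dealt with
the nilpotent varieties, and with the representable varieties
containing one of Medvedev's two ordered wreath products of $\Z$ by
$\Z$. Gurchenkov proved that a variety with the amalgamation property
must be representable (see the comment on Problem 1.27 in \cite{bgkm}).
As far as we know, this is where the problem stood. These results leave
out, for instance, the variety of weakly abelian $\ell$-groups and the
continuum of covers of the abelian variety found in \cite{hm}.

\smallskip
Let us fix the terminology. An {\it $\ell$-group} is a group, not
necessarily abelian, with a lattice order invariant under left and
right translations. It is an {\it o-group} if the order is total, and
it is {\it representable} if it is a subdirect product of o-groups.
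Homomorphisms preserve the group and lattice operations, and
{\it ideals} are their kernels. The identity element is $e$. We write
$$
x^g=g^{-1}xg,\qquad [x,g]=x^{-1}x^g,\qquad |x|=x\vee x^{-1},
$$
and $x\ll y$ means that $|x|^n\le |y|$ for all $n\geq 1$. An
{\it amalgam} of two embeddings $i\colon A\to B$ and $j\colon A\to C$
is an algebra $D$ with embeddings $\varphi\colon B\to D$ and
$\psi\colon C\to D$ such that $\varphi i=\psi j$. A class has the
{\it amalgamation property} if every such pair of embeddings in the
class has an amalgam in the class.

\begin{theorem}\cite{pie}\label{theorem:pierce}
The variety of abelian $\ell$-groups has the amalgamation property.
\end{theorem}

Our main result, Theorem \ref{theorem:main}, is the converse:
{\it no other nontrivial variety of $\ell$-groups has the amalgamation
property.}

\smallskip
The method has a parallel in Mundici's work \cite{mun} on {\it hopfian}
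abelian $\ell$-groups and MV-algebras, those whose surjective
endomorphisms are all one-one. There, hopficity holds when the
quotients of finite rank detect every element. When they do not, a
unimodular matrix can yield an endomorphism whose kernel escapes
them. Two matrices are used for this purpose: the shear
$(a,b)\mapsto(a,a+b)$, acting on a lexicographic group of germs, and
the matrix with rows $(2,1)$ and $(1,1)$,
\cite[Theorems 5.2 and 5.4(ii), Figure 1]{mun}. The same two matrices
appear in our obstruction to amalgamation.

In Section \ref{section:two} we observe that amalgamation forces a
weak hopfian property for epimorphisms. Section \ref{section:three}
reduces the problem to weakly abelian varieties, giving along the way
a short proof of Gurchenkov's theorem. In Section \ref{section:four}
we show that two noncommuting elements give rise to the shear, and
that by amalgamation the shear gives rise to every unitriangular
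matrix (Theorem \ref{theorem:unitriangular}). With these matrices, in
Theorem \ref{theorem:nonhopf} we construct an o-group violating the
weak hopfian property.

Sections \ref{section:mv} and \ref{section:rl} carry the result over
to pseudo MV-algebras, residuated lattices and interpolation. Our
general references for $\ell$-groups are \cite{af,dar}. The standard
facts needed in the proofs are gathered in Section
\ref{section:appendix}.

\section{Two consequences of amalgamation}\label{section:two}

\noindent{\it Epic endomorphisms.}
An endomorphism $\sigma$ of $B\in\V$ is {\it epic in} $\V$ if any two
homomorphisms of $B$ into a member of $\V$ that agree on $\sigma(B)$
are equal. A {\it surjective} endomorphism with
$\ker\sigma^2=\ker\sigma$ is plainly one-one. Amalgamation extends
this to epic endomorphisms:

\begin{lemma}\label{lemma:hopf}
Let $\V$ be a variety of $\ell$-groups with the amalgamation property,
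and let $B\in\V$. If an endomorphism $\sigma$ of $B$ is epic in $\V$
and $\ker\sigma^2=\ker\sigma$, then $\sigma$ is one-one.
\end{lemma}

\begin{proof}
Let $A=\sigma(B)$. Since $\ker\sigma^2=\ker\sigma$, the restriction of
$\sigma$ to $A$ is an embedding $A\to B$. Amalgamate it with the
inclusion $A\to B$. We obtain $D\in\V$ and embeddings
$\varphi,\psi\colon B\to D$ such that $\varphi$ and $\psi\sigma$ agree
on $A$. As $\sigma$ is epic, $\varphi=\psi\sigma$. As $\varphi$ is
one-one, so is $\sigma$.
\end{proof}

\noindent{\it Extension of ideals.}
Links between amalgamation and the extension of congruences are
familiar in universal algebra, \cite{kea}. We will use the following
one.

\begin{lemma}\label{lemma:ideal}
Let $A$ be an $\ell$-subgroup of an $\ell$-group $C$, and $N$ an ideal
of $A$. Suppose $D$ is an amalgam of the inclusion $A\to C$ and the
embedding
$$
a\in A\map_sto (a,aN)\in A\times A/N .
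$$
Let $x\in N$ and $g\in C$ be such that $x^g\in A$. Then $x^g\in N$ in
each of the following cases:
\begin{itemize}
\item[(i)] $|g|\le a$ for some $a\in A$;
\item[(ii)] $D$ is representable.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $C$ and $A\times A/N$ as $\ell$-subgroups of $D$, so that
$a=(a,aN)$ for $a\in A$. Let $P$ and $Q$ be the convex
$\ell$-subgroups of $D$ generated by $A\times\{e\}$ and
$\{e\}\times A/N$. By Theorem \ref{theorem:basic}(iii), $PQ$ is a
convex $\ell$-subgroup of $D$ and is the direct product of $P$ and
$Q$. It contains $A$, and the $Q$-component of $a\in A$ is $(e,aN)$.
Therefore $A\cap P=N$.

(i) Here $g\in PQ$, so $g$ normalizes $P$ and $x^g\in A\cap P=N$.

(ii) The polar $Q^\perp$ is normal in $D$ by Theorem
\ref{theorem:representable}, and $Q^\perp\cap PQ=P$. Hence
$x^g\in A\cap Q^\perp=A\cap P=N$.
\end{proof}

\section{Reduction to weakly abelian varieties}\label{section:three}

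\begin{theorem}[Gurchenkov]\label{theorem:gurchenkov}
If a variety $\V$ of $\ell$-groups has the amalgamation property, then
all its members are representable.
\end{theorem}

\begin{proof}
Suppose not. Theorem \ref{theorem:representable} yields $G\in\V$ and
$x,g\in G$ with $x>e$ and $x\wedge x^g=e$. In $G\times G$ the elements
$$
y_1=(x,e),\quad y_2=(e,x),\quad y_3=(x^g,e),\quad y_4=(e,x^g)
$$
are strictly positive and pairwise orthogonal. Conjugation by
$k=(g,g)$ sends $y_1$ to $y_3$ and $y_2$ to $y_4$.

Let $a_1,\dots,a_4$ be the standard basis of $\Z^4$ with the product
order. By Theorem \ref{theorem:basic}(ii), the assignments
$$
(a_1,a_2,a_3,a_4)\mapsto(y_1,y_2,y_3,y_4),\qquad
(a_1,a_2,a_3,a_4)\mapsto(y_4,y_3,y_1,y_2)
$$
define two embeddings of $\Z^4$ into $G\times G$. Let $C\in\V$ be an
amalgam, and let $k_1,k_2\in C$ be the two images of $k$. In $C$ we
have
$$
a_1^{k_1}=a_3,\quad a_2^{k_1}=a_4,\quad a_3^{k_2}=a_2,\quad
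a_4^{k_2}=a_1 .
$$
So conjugation by $h=k_1k_2$ interchanges $a_1$ and $a_2$.

The elements $a_1,a_2,h^2$ commute pairwise, and hence generate an
abelian $\ell$-subgroup $A$ of $C$. The set
$N=\{a\in A\mid |a|\le a_1^n \mbox{ for some } n\}$ is an ideal of
$A$. It contains $a_1$, and it omits $a_2$ because
$a_2\wedge a_1^n=e$. On the other hand, $|h|\le|h|^2=|h^2|\in A$.
Lemma \ref{lemma:ideal}(i) gives $a_2=a_1^h\in N$, a contradiction.
\end{proof}

\noindent{\it Weakly abelian $\ell$-groups.}
For $y\ne e$ in an o-group $G$ we put
$$
G(y)=\{g\mid |g|\le|y|^n\mbox{ for some }n\},\qquad
G_0(y)=\{g\mid g\ll y\}.
$$
We call an $\ell$-group {\it weakly abelian} if it is representable and
\begin{equation}\label{equation:wa}
[x,g]\ll x\quad\mbox{for all }x,g.
\end{equation}
This is equivalent to the customary law $|x|^g\le|x|^2$, but we shall
only use \eqref{equation:wa}. A variety is weakly abelian if all its
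members are.

Since $x^g=x[x,g]$, every convex $\ell$-subgroup of a weakly abelian
$\ell$-group is normal. Further, if $G$ is a weakly abelian o-group
and $d\neq e$, then
\begin{equation}\label{equation:central}
\mbox{the image of $d$ in $G/G_0(d)$ is central and different from $e$.}
\end{equation}

\begin{theorem}\label{theorem:wa}
Every variety $\V$ of $\ell$-groups with the amalgamation property is
weakly abelian.
\end{theorem}

\begin{proof}
By Theorem \ref{theorem:gurchenkov} it suffices to check
\eqref{equation:wa} in the o-groups of $\V$.

\smallskip
\noindent{\it Claim.} No o-group $G\in\V$ has elements $x\ne e$ and
$g$ with $x\ll x^g$.

Otherwise, let $y=x^g$ and let $A\subseteq G(y)$ be the subgroup
generated by $x$ and $y$. By Theorem \ref{theorem:ogroup}(i),
$N=A\cap G_0(y)$ is an ideal of $A$. It contains $x$ but not $x^g$.
All members of $\V$ being representable, this contradicts Lemma
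\ref{lemma:ideal}(ii). The claim follows.

\smallskip
The remaining step is known (compare \cite{rei}); here are the
details. Let $G\in\V$ be an o-group, $e\neq x\in G$ and $g\in G$.
Applying the claim to the pairs $(x,g)$ and $(x^g,g^{-1})$, we see
that neither of $x,x^g$ is $\ll$ the other. Thus $g$ normalizes $G(x)$
and $G_0(x)$. By Theorem \ref{theorem:ogroup}(i), it acts on
$G(x)/G_0(x)\subseteq\mathbb R$ as multiplication by a real number
$r>0$.

Suppose $r\ne1$. Inverting $g$ if necessary, let $r>1$. For each $k$
we then have $|x|^k\le|x^{g^n}|$ for all large $n$. In a nonprincipal
ultrapower of $G$, the class $g^*$ of the sequence $(g,g^2,\dots)$
satisfies $x\ll x^{g^*}$. This ultrapower is an o-group in $\V$, so
the claim is violated. Hence $r=1$, which says that
$[x,g]\in G_0(x)$.
\end{proof}

We single out the group word
$$
w(x,t)=x^3\,(x^{t})^{-1}\,(x^{t^{-1}})^{-1},
$$
whose exponent sum in $x$ is $1$. In nilpotent groups, equations with
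exponent sum $1$ in the unknown have unique solutions; this classical
fact underlies Levine's algebraic closure of groups, \cite{lev}.
Uniqueness persists in our setting:

\begin{lemma}\label{lemma:unique}
In a weakly abelian $\ell$-group, $w(x,t)=w(y,t)$ implies $x=y$.
\end{lemma}

\begin{proof}
By representability we may work in a weakly abelian o-group $G$.
Suppose $d=x^{-1}y\ne e$. By \eqref{equation:central}, in $G/G_0(d)$
we have
$$
w(y,t)=w(xd,t)=w(x,t)\,d^{\,3-1-1}=w(x,t)\,d\ne w(x,t).\qedhere
$$
\end{proof}

\section{Unimodular maps induced by conjugation}\label{section:four}

Abelian o-groups will be written additively when considered on their
own. In a lexicographic product $P\lex Q$ the first factor dominates.
We let $L_n$ be the group $\Z^n$ with the lexicographic order, and
$v_1,\dots,v_n$ its standard basis, so that $0<v_{i+1}\ll v_i$. The
{\it unitriangular group} $U_n$ consists of the automorphisms $\alpha$
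of $L_n$ such that
$$
\alpha(v_i)-v_i\in\Z v_{i+1}+\dots+\Z v_n\qquad(i=1,\dots,n).
$$
All of them preserve the order.

An automorphism $\alpha$ of an abelian o-group $M$ is said to be
{\it $\V$-inner} if $M$ is an $\ell$-subgroup of some $D\in\V$ having
an element $g$ with $m^g=\alpha(m)$ for all $m\in M$. The restriction
of such an $\alpha$ to a subgroup $M'=\alpha(M')$ is again $\V$-inner.

\begin{lemma}\label{lemma:group}
Suppose $\V$ has the amalgamation property. If $\alpha$ and $\beta$
are $\V$-inner automorphisms of $M$, then both are induced by
conjugation in one and the same extension of $M$ in $\V$. Moreover,
$\beta\alpha$ and $\alpha^{-1}$ are $\V$-inner.
\end{lemma}

\begin{proof}
Amalgamate the two given extensions over $M$. If $g$ and $h$ induce
$\alpha$ and $\beta$, then $gh$ induces $\beta\alpha$ and $g^{-1}$
induces $\alpha^{-1}$.
\end{proof}

\begin{theorem}\label{theorem:unitriangular}
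Let $\V$ be a non-abelian variety of $\ell$-groups with the
amalgamation property. Then for each $n$, every member of $U_n$ is
$\V$-inner.
\end{theorem}

\begin{proof}
By Theorem \ref{theorem:wa}, $\V$ is weakly abelian.

\smallskip
\noindent{\it Claim 1.} The shear $(a,b)\mapsto(a,a+b)$ of
$L_n\lex L_n$ is $\V$-inner.

Being representable and non-abelian, $\V$ contains an o-group $G$ with
elements $y>e$ and $g$ such that $c=[y,g]\ne e$. We have $c\ll y$.
Passing to $G/G_0(c)$, by \eqref{equation:central} we may assume that
$c$ is central. Replacing $g$ by $g^{-1}$ now replaces $c$ by
$c^{-1}$, so we may also assume $c>e$. Then $(a,b)\mapsto y^ac^b$
embeds $\Z\lex\Z$ into $G$, and
$$
(y^ac^b)^g=(yc)^ac^b=y^ac^{a+b}.
$$
Take ultrapowers modulo a nonprincipal ultrafilter on $\mathbb N$. It
follows that the shear of $\Z^*\lex\Z^*$ is $\V$-inner, where $\Z^*$
is the ultrapower of $\Z$. If $\nu\in\Z^*$ is positive and infinite,
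then $v_i\mapsto\nu^{\,n-i}$ embeds $L_n$ into $\Z^*$. The claim
follows by restriction.

\smallskip
\noindent{\it Claim 2.} For every embedding $f\colon P\to L_n$ of
o-groups, the automorphism
$$
\alpha_f(a,b)=(a,\,b+f(a))
$$
of $P\lex L_n$ is $\V$-inner.

Indeed, the embedding $(a,b)\mapsto(f(a),b)$ of $P\lex L_n$ into
$L_n\lex L_n$ transforms $\alpha_f$ into a restriction of the shear.

\smallskip
Now fix $i<j$, and let $\tau\in U_n$ send $v_i$ to $v_i+v_j$ and fix
the other basis vectors. Let $P$ be the span of $v_1,\dots,v_i$, and
$Q$ the span of $v_{i+1},\dots,v_n$. Let $f\colon P\to L_n$ be the
inclusion, and $f'\colon P\to L_n$ the restriction of $\tau$. Both are
embeddings of o-groups. By Claim 2 and Lemma \ref{lemma:group}, the
map
$$
\alpha_{f'}\alpha_f^{-1}\colon (a,b)\mapsto(a,\,b+\tau(a)-a)
$$
is a $\V$-inner automorphism of $P\lex L_n$. Since $\tau(a)-a\in Q$,
it maps $P\lex Q$ onto itself. Identify $P\lex Q$ with $L_n$ by
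$(a,b)\mapsto a+b$. As $\tau$ fixes $Q$ pointwise, the restricted map
becomes $\tau$. So $\tau$ is $\V$-inner.

These elementary matrices generate $U_n$, and another application of
Lemma \ref{lemma:group} completes the proof.
\end{proof}

\section{Amalgamation vs.\ non-hopfian endomorphisms}
\label{section:five}

\noindent{\it An ordered group of germs.}
Let $\Lambda=\Z[X,X^{-1}]$. We order its additive group by the germs
to the right of $1$: thus $f>0$ iff $f(1+\epsilon)>0$ for all
sufficiently small real $\epsilon>0$. Let
$$
E=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad p=3-X-X^{-1}.
$$
Since $E$ is unimodular, $f(E)$ is an integer matrix for each
$f\in\Lambda$. Let $\lambda(f)$ be its upper left entry. The map
$\lambda\colon\Lambda\to\Z$ is additive. From $E+E^{-1}=3I$ we get
$p(E)=0$, whence
\begin{equation}\label{equation:lambda}
\lambda(1)=1\quad\mbox{and}\quad\lambda(pf)=0
\mbox{ for all } f\in\Lambda .
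\end{equation}
Since $p(1)=1$, the polynomials $pf$ and $f$ always have the same sign.

Let $M=\Lambda\lex\Z$, with the distinguished elements $x=(1,0)$ and
$z=(0,1)$. Then $z$ is the least strictly positive element of $M$, and
every element of $M$ lies below a multiple of $x$. Define
$$
S(f,k)=(f,\,k+\lambda(f)),\qquad T(f,k)=(Xf,\,k),\qquad
\rho(f,k)=(pf,\,0).
$$
The maps $S$ and $T$ are automorphisms of the o-group $M$, and $\rho$
is an endomorphism. In view of \eqref{equation:lambda},
\begin{equation}\label{equation:rho}
\rho S=\rho=S\rho,\qquad \rho T=T\rho,\qquad
\ker\rho^2=\ker\rho=\Z z,\qquad S(x)=x+z .
\end{equation}
Note that every quotient of the o-group $M$ having finite rank kills
$\ker\rho$.

\begin{theorem}\label{theorem:nonhopf}
Let $\V$ be a weakly abelian variety. Suppose that for each $n$, any
two members of $U_n$ are induced by conjugation in a common extension
of $L_n$ in $\V$. Then some o-group $B\in\V$ has an endomorphism
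$\sigma$ which is epic in $\V$ and satisfies
$\ker\sigma^2=\ker\sigma\neq\{e\}$.
\end{theorem}

\begin{proof}
We shall induce $S$ and $T$ by two elements $s$ and $t$. We have no
control over the group they generate, and so we prepare more copies of
$M$ than this group has elements.

For each ordinal $\xi<\omega_1$ let $M_\xi$ be a copy of $M$, with
distinguished elements $x_\xi$ and $z_\xi$. Order
$M^\sharp=\bigoplus_{\xi<\omega_1}M_\xi$ by the sign of the nonzero
component of least index. Let $S$ and $T$ act on $M^\sharp$
componentwise.

\medskip
\noindent{\it Claim 1.} There is an o-group $G\in\V$ extending
$M^\sharp$, with elements $s,t$ such that $m^s=S(m)$ and $m^t=T(m)$
for all $m\in M^\sharp$.

\smallskip
Introduce constants for $s$, $t$ and the elements of $M^\sharp$.
Consider the first-order theory consisting of the equations of $\V$,
the axiom of total order, the diagram of $M^\sharp$, and all sentences
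$m^s=S(m)$ and $m^t=T(m)$. By compactness it is enough to satisfy an
arbitrary finite part $\Sigma$ of this theory.

For $k\ge1$ let $F_k\subseteq M$ consist of the pairs whose first
coordinate only involves the powers $X^{-k},\dots,X^k$. This group has
the basis $b_0,\dots,b_{2k},z$, where
$$
b_i=(X^{-k}(X-1)^i,\,0),
$$
and its order is lexicographic with respect to this basis. The map $S$
restricts to a unitriangular automorphism of $F_k$. Define another
unitriangular automorphism $T_k$ of $F_k$ by
$$
T_k(b_i)=b_i+b_{i+1}\ \ (i<2k),\qquad T_k(b_{2k})=b_{2k},\qquad
T_k(z)=z.
$$
It agrees with $T$ on the span of $b_0,\dots,b_{2k-1},z$, and this
span contains $F_{k-1}$.

Choose $k\geq 2$ and a finite set $J\subseteq\omega_1$ such that all
elements of $M^\sharp$ named in $\Sigma$ lie in the sum, over
$\xi\in J$, of the copies of $F_{k-1}$. Let $F$ be the corresponding
sum of copies of $F_k$. Concatenating the bases, we identify $F$ with
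some $L_n$. Acting componentwise, $S$ and $T_k$ become members of
$U_n$. By hypothesis they are induced by elements $s,t$ of an
extension $D\in\V$ of $F$.

Since $D$ is representable, it has a totally ordered quotient $D'$ in
which $v_n$ survives. The kernel of $F\to D'$ is a convex subgroup of
$L_n$ omitting $v_n$, so it is trivial. Thus $D'$ is a model of
$\Sigma$, and Claim 1 is proved.

\medskip
\noindent{\it Claim 2.} There is an o-group $B\in\V$, generated by $M$
and two elements $s,t$ inducing $S,T$ on $M$, such that $x\ll h$ for
each $h\neq e$ in the subgroup $H$ generated by $s$ and $t$.

\smallskip
Let $G$ be as in Claim 1. Say that $h\in G$ {\it meets} the index
$\xi$ if neither $h\ll z_\xi$ nor $x_\xi\ll h$. If $h$ meets $\xi$,
then $z_\xi\le|h|^n$ for some $n$. For every $\eta>\xi$ we have
$x_\eta\ll z_\xi$, and therefore $x_\eta\ll h$. So each $h$ meets at
most one index.

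The subgroup $\langle s,t\rangle$ of $G$ is countable. Hence some
$\xi<\omega_1$ is met by none of its elements. Since $G$ is weakly
abelian, the convex subgroup $K=G_0(z_\xi)$ is normal. Further,
$K\cap M_\xi$ is trivial. Identify $M$ with the image of $M_\xi$ in
$G/K$, and let $B$ be the subgroup of $G/K$ generated by $M$ and the
images of $s,t$. Each $h\in\langle s,t\rangle$ either belongs to $K$
or satisfies $x_\xi\ll h$. This proves Claim 2.

\medskip
The subgroup $M$ is normal in $B$, and $m\ll h$ for all $m\in M$ and
$e\ne h\in H$. Consequently each element of $B$ is uniquely of the
form $hm$ with $h\in H$ and $m\in M$, and
\begin{equation}\label{equation:order}
hm\ge e\quad\mbox{iff}\quad h>e,\ \mbox{ or }\ h=e\mbox{ and }m\ge e.
\end{equation}
Define $\sigma\colon B\to B$ by
$$
\sigma(hm)=h\,\rho(m).
$$
By \eqref{equation:rho}, $\rho$ commutes with the action of $H$ on
$M$, so $\sigma$ is a group homomorphism. By \eqref{equation:order} it
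is order preserving. As $B$ is totally ordered, $\sigma$ is an
endomorphism of the $\ell$-group $B$. Again by \eqref{equation:rho},
$$
\ker\sigma^2=\ker\sigma=\langle z\rangle\ne\{e\}.
$$

\noindent{\it Claim 3.} $\sigma$ is epic in $\V$.

\smallskip
The group $M$ is generated by the elements $(X^i,0)=x^{t^i}$, for
$i\in\Z$, together with $z=[x,s]$. So $B$ is generated by $s,t,x$.
From the definitions of $p$ and $w$,
$$
\sigma(s)=s,\qquad\sigma(t)=t,\qquad\sigma(x)=w(x,t).
$$
Let $D\in\V$, and suppose $\varphi,\psi\colon B\to D$ agree on
$\sigma(B)$. Then they agree on $s$ and $t$, and
$$
w(\varphi(x),\varphi(t))=w(\psi(x),\varphi(t)).
$$
Lemma \ref{lemma:unique} gives $\varphi(x)=\psi(x)$. Hence
$\varphi=\psi$, as required.
\end{proof}

\begin{theorem}\label{theorem:main}
A variety of $\ell$-groups has the amalgamation property iff it is the
trivial variety or the variety of abelian $\ell$-groups.
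\end{theorem}

\begin{proof}
The trivial variety obviously has the property, and the abelian
variety has it by Theorem \ref{theorem:pierce}.

Conversely, let $\V$ have the amalgamation property, and suppose it
has a non-abelian member. By Theorem \ref{theorem:wa}, $\V$ is weakly
abelian. By Theorem \ref{theorem:unitriangular} and Lemma
\ref{lemma:group}, it satisfies the other hypothesis of Theorem
\ref{theorem:nonhopf}. The endomorphism $\sigma$ given by that theorem
contradicts Lemma \ref{lemma:hopf}. So all members of $\V$ are
abelian, and Theorem \ref{theorem:basic}(iv) concludes the proof.
\end{proof}

\begin{remark}
Theorem \ref{theorem:nonhopf} does not assume amalgamation. For
example, it applies to the variety of all weakly abelian
$\ell$-groups. To see this, order $U_n$ lexicographically along its
lower central series, and order $L_n\rtimes U_n$ by letting $U_n$
dominate.
\end{remark}

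\section{Applications to pseudo MV-algebras}\label{section:mv}

A {\it unital $\ell$-group} $(G,u)$ is an $\ell$-group, here not
necessarily abelian, with an element $u\geq e$ such that each element
of $G$ lies below a power of $u$. The algebra $\Gamma(G,u)$ is the
interval $[e,u]$ with the constants $e,u$, the operation
$x\oplus y=xy\wedge u$, and the two negations $ux^{-1}$ and $x^{-1}u$.
Up to isomorphism these are precisely the {\it pseudo MV-algebras}
(Theorem \ref{theorem:gamma}). One calls $\Gamma(G,u)$
{\it symmetric} if its two negations coincide. Since $[e,u]$ generates
$G$, this means that $u$ is central. MV-algebras are the case of
abelian $G$.

Di Nola and Lettieri \cite{dl} proved that a nontrivial variety of
MV-algebras has the amalgamation property iff it is generated by a
single MV-chain. Symmetric pseudo MV-algebras add nothing to this
list:

\begin{theorem}\label{theorem:mv}
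A nontrivial variety of symmetric pseudo MV-algebras has the
amalgamation property iff it is a variety of MV-algebras generated by
a single MV-chain.
\end{theorem}

\begin{proof}
Suppose the variety has the amalgamation property, and let $\W$ be the
corresponding class of unital $\ell$-groups. By \cite{dl} we need only
show that all members of $\W$ are abelian. By Theorem
\ref{theorem:gamma}, $\W$ has the amalgamation property and is closed
under unital $\ell$-subgroups, quotients and bounded products.

\smallskip
\noindent{\it Claim 1.} Every $(G,u)\in\W$ is representable.

Otherwise there are $x>e$ and $g$ with $x\wedge x^g=e$. Since $u$ is
central, $x,x^g,u$ generate an abelian $\ell$-subgroup $A$. The ideal
$N$ of $A$ generated by $x$ omits $x^g$. The unital embeddings
$A\to G$ and $A\to A\times A/N$ have an amalgam in $\W$, and $|g|$
lies below a power of $u\in A$. This contradicts Lemma
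\ref{lemma:ideal}(i).

\smallskip
\noindent{\it Claim 2.} For every nontrivial $(G,u)\in\W$, the set
$R(G)=\{g\mid g\ll u\}$ is an abelian $\ell$-subgroup of $G$.

It is an $\ell$-subgroup by Claim 1, since this is so in each totally
ordered quotient. Together with $u$ it generates a unital
$\ell$-subgroup isomorphic to $\Z\lex R(G)$, with unit $(1,e)$. Thus
$R(G)$ belongs to the class
$$
\V=\{A\mid (\Z\lex A,(1,e))\in\W\}.
$$
This class is closed under $\ell$-subgroups and quotients. It is
closed under products, because $\Z\lex\prod_iA_i$ embeds in the
bounded product of the $\Z\lex A_i$. So $\V$ is a variety.

Given embeddings $A\to B$ and $A\to C$ in $\V$, let $D\in\W$ be an
amalgam of $\Z\lex B$ and $\Z\lex C$ over $\Z\lex A$. The images of
$B$ and $C$ lie in $R(D)\in\V$. Hence $\V$ has the amalgamation
property, and Claim 2 follows from Theorem \ref{theorem:main}.

\smallskip
If $\W$ has a non-abelian member, then by Claim 1 it has a totally
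ordered member $(G,u)$ with two noncommuting elements $a,b$. Embed
$G/G_0(u)$ in $\mathbb R$ so that $u\mapsto1$. For each $n\ge1$,
Dirichlet's approximation theorem yields elements
$$
a_n=a^{q_n}u^{-p_n},\qquad b_n=b^{q'_n}u^{-p'_n}\qquad(q_n,q'_n\ge1)
$$
whose images have absolute value $<1/n$. Thus $|a_n|^n\le u$ and
$|b_n|^n\le u$. Since $u$ is central, Theorem \ref{theorem:ogroup}(ii)
shows that $a_n$ and $b_n$ do not commute.

Let $G'\in\W$ be the bounded product of countably many copies of $G$,
modulo the ideal of sequences that are eventually $e$. The sequences
$(a_n)$ and $(b_n)$ represent noncommuting elements of $R(G')$,
against Claim 2.
\end{proof}

\section{Applications to residuated lattices and interpolation}
\label{section:rl}

A {\it residuated lattice} is a lattice with a monoid structure and
two operations $\backslash$ and $/$ such that $xy\le z$ iff
$y\le x\backslash z$ iff $x\le z/y$. The $\ell$-groups form a
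subvariety, with $x\backslash z=x^{-1}z$ and $z/y=zy^{-1}$. The law
\begin{equation}\label{equation:meet}
a(x\wedge y)b=axb\wedge ayb
\end{equation}
holds in all $\ell$-groups and in all subdirect products of totally
ordered residuated lattices. In \cite{glt}, amalgamation is shown to
fail for certain large varieties satisfying \eqref{equation:meet}, by
reduction to $\ell$-groups. Theorem \ref{theorem:main} makes such a
reduction available as soon as two invertible elements fail to
commute.

\begin{corollary}
Let $\W$ be a variety of residuated lattices satisfying
\eqref{equation:meet}. If $\W$ has the amalgamation property, then in
each member of $\W$ any two invertible elements commute.
\end{corollary}

\begin{proof}
Let $a,b$ be invertible in $D\in\W$. Put $c=a\vee b$ and
$d=a^{-1}\wedge b^{-1}$. Multiplication always distributes over joins,
so $cd=ad\vee bd\le e$. By \eqref{equation:meet},
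$cd=ca^{-1}\wedge cb^{-1}\ge e$. Thus $cd=e$, and symmetrically
$dc=e$. Also, $a\backslash b=a^{-1}b$ and $b/a=ba^{-1}$. So the
invertible elements form a subalgebra $D^\times$ of $D$, which is an
$\ell$-group.

If $D\in\W$ is an amalgam of $\ell$-groups, then so is $D^\times$.
Hence the variety of $\ell$-groups in $\W$ has the amalgamation
property. By Theorem \ref{theorem:main}, every $D^\times$ is abelian.
\end{proof}

A variety has the {\it deductive interpolation property} if, whenever
a set $\Sigma$ of equations entails an equation $\varepsilon$ in the
variety, there is a set $\Pi$ of equations in their common variables
such that $\Sigma$ entails $\Pi$ and $\Pi$ entails $\varepsilon$. For
varieties with the congruence extension property this is equivalent to
the amalgamation property, \cite{mmt}.

\begin{corollary}
A weakly abelian variety of $\ell$-groups has the deductive
interpolation property iff all its members are abelian.
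\end{corollary}

\begin{proof}
Let $A$ be an $\ell$-subgroup of a weakly abelian $\ell$-group $C$,
and $N$ an ideal of $A$. The convex $\ell$-subgroup of $C$ generated
by $N$ is normal. By Theorem \ref{theorem:basic}(iii), its
intersection with $A$ is $N$. So the congruence extension property
holds, and Theorem \ref{theorem:main} applies.
\end{proof}

\section{Appendix: Background on $\ell$-groups}
\label{section:appendix}

Theorems \ref{theorem:basic}--\ref{theorem:ogroup} are textbook
material, for which we refer to \cite{af,dar}.

\subsection{\it Orthogonality}
Elements $x,y$ are {\it orthogonal} if $|x|\wedge|y|=e$. Two subsets
are orthogonal if each element of the first is orthogonal to each
element of the second. The {\it polar} $Y^\perp$ of a subset $Y$
consists of the elements orthogonal to all of $Y$.

\begin{theorem}\label{theorem:basic}
Let $G$ be an $\ell$-group.

(i) Pairwise commuting elements of $G$ generate an abelian
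$\ell$-subgroup. For $x\in G$ and $n\ge1$ we have $|x^n|=|x|^n$.

(ii) Orthogonal elements commute, and their powers are orthogonal. Any
$n$ pairwise orthogonal elements $>e$ form the standard basis of an
$\ell$-subgroup isomorphic to $\Z^n$ with the product order.

(iii) The convex $\ell$-subgroup generated by an $\ell$-subgroup $A$
is $\{g\mid|g|\le a$ for some $a\in A\}$. If $P$ and $Q$ are the
convex $\ell$-subgroups generated by two orthogonal $\ell$-subgroups,
then $PQ$ is a convex $\ell$-subgroup, and multiplication is an
isomorphism of $\ell$-groups $P\times Q\to PQ$.

(iv) {\rm (Weinberg)} Every nontrivial variety of $\ell$-groups
contains all abelian $\ell$-groups.
\end{theorem}

\begin{theorem}\label{theorem:representable}
An $\ell$-group is representable iff all its polars are normal
subgroups, iff $x\wedge x^g=e$ always implies $x=e$.
\end{theorem}

\subsection{\it Totally ordered groups}

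\begin{theorem}\label{theorem:ogroup}
Let $G$ be an o-group.

(i) {\rm (H\"older, Hion)} For $y\ne e$, both $G(y)$ and $G_0(y)$ are
convex subgroups, and $G_0(y)$ is normal in $G(y)$. The quotient
$G(y)/G_0(y)$ is isomorphic to an ordered subgroup of $\mathbb R$.
Each of its order preserving automorphisms is multiplication by a
positive real number.

(ii) If $a^m$ commutes with $b^n$ for some $m,n\geq1$, then $a$
commutes with $b$.
\end{theorem}

\subsection{\it The noncommutative $\Gamma$ functor}
The {\it bounded product} of unital $\ell$-groups $(G_i,u_i)$ is the
convex $\ell$-subgroup of $\prod_iG_i$ generated by $(u_i)$, with this
element as its unit. Dvure\v censkij extended Mundici's equivalence as
follows.

\begin{theorem}\cite{dvu}\label{theorem:gamma}
$\Gamma$ is a categorical equivalence between unital $\ell$-groups and
pseudo MV-algebras. Embeddings correspond to embeddings, surjective
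homomorphisms to surjective homomorphisms, and bounded products to
direct products.
\end{theorem}

\end{document}
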